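\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\otimes_{\min}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[A sharp topological Intermediate Factor theorem]{A Sharp Topological Intermediate Factor Theorem for Product Groups and their Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
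\subjclass[2020]{Primary 46L55, 37B05; Secondary 46L06, 22E40}
\keywords{Intermediate subalgebras, Intermediate Factor theorem, proximal actions, boundaries, lattices in products}

\begin{abstract}
Let $G=\Gamma_1\times\dots\times\Gamma_d$ act irreducibly on a unital $C^*$-algebra $\cA$, and let $Y$ be a product of minimal proximal $\Gamma_i$-spaces. We prove that every invariant $C^*$-algebra between $\cA$ and $\cA\ot C(Y)$ is the tensor product of $\cA$ with the functions on a product of factors. This removes the joint minimality hypothesis from the topological Intermediate Factor theorem of Amrutam and Jiang, and extends that theorem to noncommutative algebras and to any number of factors. For countable groups we determine exactly which $\cA$ have this splitting property. We also show that the theorem fails for the Furstenberg boundary of $G$ itself. Finally, we prove the theorem for all lattices in products of locally compact second countable groups and all products of boundaries. This gives a topological Bader--Shalom factor theorem, and a version for crossed products which was previously known for rank-one boundaries.
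\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
When is a $C^*$-algebra lying between $\cA$ and $\cA\ot\cB$ of the form $\cA\ot\tilde{\cB}$? In the absence of a group action this was answered by Zacharias~\cite{Zac} and Zsid\'o~\cite{Zs}, after work of Ge and Kadison~\cite{GK} on von Neumann algebras. If a group acts and the algebras are commutative, one is asking whether every equivariant factorization
\[X\times Y\to Z\to X\]
of the projection has $Z=X\times Y'$ for a factor $Y'$ of $Y$. The model result is the Intermediate Factor theorem (IFT) of Bader and Shalom~\cite[Theorem~1.9]{BS}. There the group is a product, $Y$ is the Poisson boundary of a product measure, and $X$ is a probability measure preserving space which is irreducible, that is, ergodic under each factor.

Amrutam and Jiang~\cite[Theorem~1.1]{AJ} obtained a topological counterpart for $\Gamma_1\times\Gamma_2$, in which $Y$ is a product of $\Gamma_i$-boundaries $\partial\Gamma_i$. They assume that each $\Gamma_i$ acts minimally on $X$, which is the analogue of irreducibility. They also assume that both diagonal actions $\Gamma_i\curvearrowright X\times\partial\Gamma_i$ are minimal. We show that this second hypothesis follows from the first. In fact, irreducibility alone suffices for any number of factors and for any unital $C^*$-algebra in place of $C(X)$.

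Let $G=\Gamma_1\times\dots\times\Gamma_d$ with $d\ge2$, and put $N_i=\prod_{j\ne i}\Gamma_j$. We call a unital $G$-$C^*$-algebra \emph{irreducible} if it is $N_i$-simple for every $i$, meaning that no nontrivial closed two-sided ideal is $N_i$-invariant. For $d=2$, the algebra $C(X)$ is irreducible precisely when both factors act minimally on $X$.

\begin{thm}\label{thm:main}
Let $\cA$ be an irreducible unital $G$-$C^*$-algebra. For each $i$, let $Y_i$ be a minimal proximal $\Gamma_i$-space, for instance a $\Gamma_i$-boundary. Then every $G$-invariant $C^*$-algebra $\cC$ with
\[\cA\subset\cC\subset\cA\ot C(Y_1\times\dots\times Y_d)\]
is equal to $\cA\ot C(Y_1'\times\dots\times Y_d')$, where $Y_i'$ is a $\Gamma_i$-factor of $Y_i$.
\end{thm}

The groups are arbitrary, so the theorem applies in particular to continuous actions of locally compact groups. No nuclearity or slice map property is required of $\cA$. An argument of Hanfeng Li, recorded in \cite[Theorem~4.9]{AJ}, had already replaced strong proximality by proximality, while keeping both joint minimality hypotheses. Remark~\ref{rem:Li} shows that our proof covers that result too. A von Neumann algebraic IFT for product groups was proved by Amrutam, Jiang and Zhou~\cite{AJZ1}.

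Our second result shows that the remaining hypothesis is the right one. The \emph{hyper-FC-centre} of a group is the smallest normal subgroup whose quotient has no nontrivial finite conjugacy class. The amenable radical of $\Gamma$ is denoted by $R_a(\Gamma)$.

\begin{thm}\label{thm:sharp}
Suppose that the groups $\Gamma_i$ are countable, and let $\cA$ be any unital $G$-$C^*$-algebra.
\begin{enumerate}
\item Let $K_i$ be the hyper-FC-centre of $\Gamma_i$. The following are equivalent.
\begin{enumerate}
\item For all minimal proximal $\Gamma_i$-spaces $Y_i$, every $G$-invariant $C^*$-algebra between $\cA$ and $\cA\ot C(Y_1\times\dots\times Y_d)$ splits.
\item $\cA$ is $K_iN_i$-simple for every $i$ with $K_i\ne\Gamma_i$.
\end{enumerate}
\item Let $K_i=R_a(\Gamma_i)$, and assume that each $\Gamma_i/K_i$ is $C^*$-simple or trivial. Then the same equivalence holds with the $Y_i$ ranging over $\Gamma_i$-boundaries.
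\end{enumerate}
In both cases, under condition {\rm(b)} the intermediate algebras have the product form given in Theorem~\ref{thm:main}.
\end{thm}

Thus irreducibility is necessary and sufficient in (1) when the $\Gamma_i$ are infinite ICC groups, and in (2) when they are nontrivial $C^*$-simple groups.

It is pointed out in \cite{AJ} that the most natural analogue of the Bader--Shalom theorem would concern the Furstenberg boundary $\partial_FG$ of the whole group. That space is usually not a product \cite[Proposition~4.8]{AJ}, so the methods there do not reach it. We show that this analogue is false.

\begin{cor}\label{cor:furstenberg}
Let $G$ be a nontrivial countable $C^*$-simple group, for instance a product of such groups, and let $\cA$ be a unital $G$-$C^*$-algebra. All $G$-invariant $C^*$-algebras between $\cA$ and $\cA\ot C(\partial_FG)$ split if and only if $\cA$ is simple. For $\cA=C(X)$ this happens only when $X$ is a point.
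\end{cor}

We next turn to lattices, which are the original purpose of the Bader--Shalom theorem. Let $\Gamma$ be a lattice in a product $G_1\times\dots\times G_d$ of locally compact second countable groups, where $d\ge 2$, and let $p_i:\Gamma\to G_i$ be the projections. We call a unital $\Gamma$-$C^*$-algebra $\cA$ \emph{irreducible} if, for every $i$, every identity neighbourhood $U\subset G_i$ and every nonzero $a\in\cA$, the elements $\gamma a$ with $p_i(\gamma)\in U$ generate $\cA$ as an ideal. If the $G_i$ are discrete and $\Gamma$ is the whole product, this is the earlier definition. Simple algebras, and $\mathbb{C}$ in particular, are always irreducible.

\begin{thm}\label{thm:lattice}
Let $\Gamma<G_1\times\dots\times G_d$ be a lattice, let $Y_i$ be a $G_i$-boundary for each $i$, and put $Y=Y_1\times\dots\times Y_d$. Let $\cA$ be an irreducible unital $\Gamma$-$C^*$-algebra. Then every $\Gamma$-invariant $C^*$-algebra between $\cA$ and $\cA\ot C(Y)$ is equal to $\cA\ot C(Y_1'\times\dots\times Y_d')$, where $Y_i'$ is a $\Gamma$-factor of $Y_i$. If $p_i(\Gamma)$ is dense in $G_i$, then $Y_i'$ is a $G_i$-factor.

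In particular, if all the projections are dense, every continuous $\Gamma$-factor of $Y$ is a product of $G_i$-boundaries.
\end{thm}

The lattice need not be cocompact. The last assertion is the topological form of the factor theorem \cite[Theorem~1.7]{BS}. It was proved by Dani~\cite{Dani} for semisimple Lie groups. Recently Houdayer and Le Bars~\cite[Theorem~2.4]{HL} proved it for rank-one boundaries, meaning that each action $G_i\curvearrowright Y_i$ is $2$-transitive and contains a north--south element. Related results are Shah's topological IFT for homogeneous spaces~\cite{Shah} and the measurable theorem with coefficients in \cite{AJZ2}.

Finally, the splitting persists inside the reduced crossed product, whose canonical conditional expectation we denote by $\E$.

\begin{thm}\label{thm:crossed}
In the setting of Theorem~\ref{thm:lattice}, assume that $\Gamma$ acts topologically freely on $\prod_{j\ne i}Y_j$ for every $i$. Let $\cD$ be a $\Gamma$-invariant $C^*$-subalgebra of $(\cA\ot C(Y))\rtimes_r\Gamma$ containing $\cA$. Then there is a product $Y'=Y_1'\times\dots\times Y_d'$ of $\Gamma$-factors of the $Y_i$ such that
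\[\E(\cD)=\cD\cap(\cA\ot C(Y))=\cA\ot C(Y').\]
If moreover $\cD$ contains $\cA\rtimes_r\Gamma$ and $\Gamma$ has the approximation property (AP) of Haagerup and Kraus, then $\cD=(\cA\ot C(Y'))\rtimes_r\Gamma$.
\end{thm}

For $\cA=\mathbb{C}$, rank-one boundaries and groups with AP, this gives the main theorem of \cite{HL}, which is a $C^*$-analogue of the noncommutative factor theorem of Boutonnet and Houdayer~\cite{BH}. Here the boundaries are arbitrary, and the first conclusion does not need AP. It therefore applies to lattices such as $SL_3(\mathbb{Z}[\sqrt2])$; see Corollary~\ref{cor:lie}.

Two restrictions remain. We do not have an exact criterion for boundaries when some $\Gamma_i/R_a(\Gamma_i)$ fails to be $C^*$-simple. Also, we do not remove AP from the last sentence of Theorem~\ref{thm:crossed}. For lattices in semisimple Lie groups, removing it would imply the invariant translation approximation property, as is shown in \cite{HL}.

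\subsection*{Organization of the paper}
Section~\ref{sec:prelim} sets up a language which handles products and lattices together. In Section~\ref{sec:ift} we show that joint minimality is automatic, and we prove an abstract IFT which contains Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} and Corollary~\ref{cor:furstenberg} are proved in Section~\ref{sec:sharp}. Sections~\ref{sec:lattice} and~\ref{sec:crossed} contain the proofs of Theorems~\ref{thm:lattice} and~\ref{thm:crossed}.

\section{Preliminaries and Notation}\label{sec:prelim}
All $C^*$-algebras are unital, and subalgebras share the unit. An \emph{$H$-space} is a non-empty compact Hausdorff space on which the group $H$ acts by homeomorphisms. Actions of the locally compact groups $G_i$ are jointly continuous. For an $H$-space $Y$ and an $H$-$C^*$-algebra $\cA$, we identify $\cA\ot C(Y)$ with $C(Y,\cA)$, so that
\[(hc)(y)=h\bigl(c(h^{-1}y)\bigr).\]
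An intermediate algebra \emph{splits} if it equals $\cA\ot\cB$ for a $C^*$-subalgebra $\cB\subset C(Y)$.

\subsection{Proximal actions and boundaries}
An $H$-space $Y$ is \emph{proximal} if the orbit closure of every pair of points meets the diagonal. It is \emph{strongly proximal} if the orbit closure of every $\nu\in\Prob(Y)$ contains a point mass. A \emph{boundary} is a minimal strongly proximal space, and every boundary is a factor of the Furstenberg boundary $\partial_FH$. These properties pass to factors, and strong proximality implies proximality; see \cite{Gl}.

In a minimal proximal space, any finite set can be contracted to any prescribed point. In a boundary, any probability measure can be contracted to any prescribed point mass. A product of $G_j$-boundaries is a boundary of $\prod_jG_j$, because the marginals of a measure can be contracted independently.

\subsection{Dynamics of small elements}
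Let $\tau$ be a group topology on $H$, not necessarily Hausdorff. We shall use two kinds: the topology $\tau_N$ whose open sets are the unions of cosets of a normal subgroup $N$, and the topology pulled back along a homomorphism to a locally compact group.

Let $H$ act by homeomorphisms on a topological space $Z$. We assume neither that $Z$ is Hausdorff nor that the action is continuous for $\tau$. For $z\in Z$ put
\[O_\tau(z)=\bigcap_U\overline{Uz},\]
where $U$ runs over the $\tau$-neighbourhoods of $e$. Equivalently, $z'\in O_\tau(z)$ if and only if $h_\alpha z\to z'$ for some net $h_\alpha\to e$. Products of spaces always carry the diagonal action.

\begin{definition}\label{def:tau}
A subset $F\subset Z$ is \emph{$\tau$-invariant} if it is closed and $O_\tau(z)\subset F$ for all $z\in F$. The space $Z$ is \emph{$\tau$-minimal} if $O_\tau(z)=Z$ for all $z$.

An $H$-space $Y$ is \emph{$\tau$-proximal} if $O_\tau(y,y')$ meets the diagonal for all $y,y'\in Y$. It is \emph{$\tau$-continuous} if the action is jointly continuous for $\tau$.

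An $H$-$C^*$-algebra $\cA$ is \emph{$\tau$-simple} if, for every nonzero $a\in\cA$ and every $\tau$-neighbourhood $U$ of $e$, the set $Ua$ generates $\cA$ as an ideal.
\end{definition}

For $\tau=\tau_N$ these are the usual notions for the action of $N$, and $\tau_N$-continuity says that $N$ acts trivially.

\begin{lemma}\label{lem:basic}
\
\begin{enumerate}
\item The sets $O_\tau(z)$ and all closed $H$-invariant sets are $\tau$-invariant. Intersections and $H$-translates of $\tau$-invariant sets are $\tau$-invariant.
\item Let $H$ also act on a quasi-compact space $Z'$. If $z_1\in O_\tau(z)$ and $z'\in Z'$, then $(z_1,z_1')\in O_\tau(z,z')$ for some $z_1'\in Z'$. If $Z'$ is a $\tau$-continuous $H$-space, one can take $z_1'=z'$.
\item A finite product of $\tau$-proximal $H$-spaces is $\tau$-proximal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $z'\in O_\tau(z)$ and $V$ is a neighbourhood of $e$ with $V^2\subset U$, then $Vz'\subset V\,\overline{Vz}\subset\overline{Uz}$. Hence $O_\tau(z')\subset O_\tau(z)$. Since conjugation is $\tau$-continuous, $hO_\tau(z)=O_\tau(hz)$. The rest is clear.

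(2) Choose $h_\alpha\to e$ with $h_\alpha z\to z_1$, and pass to a subnet along which $h_\alpha z'$ converges. In the $\tau$-continuous case $h_\alpha z'\to z'$.

(3) Start with a pair of points of the product. By (2), its set $O_\tau$ contains a pair whose first coordinates agree. This agreement persists on applying $O_\tau$ again, since it defines a closed $H$-invariant set. Treat the other coordinates in turn and use (1).
\end{proof}

\subsection{Primitive ideals}
We use the following standard facts from \cite[Chapter~3]{Dix}. The space $\Prim(\cA)$ of primitive ideals is quasi-compact, and the sets $\{P:a\notin P\}$ form a base of its topology. The intersection of all primitive ideals is $0$, and every proper ideal lies in a primitive one. The functions $P\mapsto\|a+P\|$ are lower semicontinuous.

It follows that for a compact Hausdorff space $W$ and $c\in C(W,\cA)$, the set
\begin{equation}\label{eq:closed}
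\{(P,w)\in\Prim(\cA)\times W:c(w)\in P\}\quad\text{is closed}.
\end{equation}
The primitive ideals of $C(W,\cA)$ are the ideals $\{c:c(w)\in P\}$. Using \eqref{eq:closed} and elementary tensors, one sees that this identifies $\Prim(C(W,\cA))$ homeomorphically with $\Prim(\cA)\times W$.

\begin{lemma}\label{lem:prim}
An $H$-$C^*$-algebra $\cA$ is $\tau$-simple if and only if $\Prim(\cA)$ is $\tau$-minimal.
\end{lemma}
\begin{proof}
The set $UP$ meets the basic open set $\{Q:a\notin Q\}$ if and only if $U^{-1}a\not\subset P$. This holds for all $P$ if and only if $U^{-1}a$ generates $\cA$ as an ideal.
\end{proof}

The next lemma is a form of the noncommutative Stone--Weierstrass theorem (compare \cite[Chapter~11]{Dix}). We give the short direct proof.

\begin{lemma}\label{lem:SW}
Let $Z$ be a compact Hausdorff space and let $\cC$ be a $C^*$-algebra with $\cA\subset\cC\subset C(Z,\cA)$. Suppose that for all $z\ne z'$ in $Z$ and all $P\in\Prim(\cA)$ there is $c\in\cC$ with $c(z)-c(z')\notin P$. Then $\cC=C(Z,\cA)$.
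\end{lemma}
\begin{proof}
Fix $z\ne z'$. The differences $c(z)-c(z')$ with $c\in\cC$ form a two-sided ideal of $\cA$. It lies in no primitive ideal, so it contains $1$. Subtracting a constant and taking the real part, we find a self-adjoint $c\in\cC$ with $c(z)=1$ and $c(z')=0$. Apply to $c$ a continuous function which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. The result is an element of $\cC$ equal to $1$ near $z$ and to $0$ near $z'$. Given an open set $V\ni z$, compactness shows that a finite product of such elements equals $1$ near $z$ and vanishes outside $V$.

Let $f\in C(Z)$ be real and let $\epsilon>0$. Choose finitely many points $z_k$, open sets $V_k\ni z_k$ and elements $c_k\in\cC$ such that $|f-f(z_k)|<\epsilon$ on $V_k$, each $c_k$ vanishes outside $V_k$, and at every point of $Z$ some $c_k$ equals $1$. Then $s=\sum_kc_k^*c_k\ge1$. The elements $u_k=s^{-1/2}c_k^*c_ks^{-1/2}\in\cC$ are positive, sum to $1$, and vanish outside $V_k$. Hence
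\[-\epsilon\le f-\sum_kf(z_k)u_k\le\epsilon .\]
So $C(Z)\subset\cC$, and the lemma follows.
\end{proof}

\section{Intermediate Subalgebras of Tensor Products}\label{sec:ift}
In this section $H$ is a group with group topologies $\tau_1,\dots,\tau_d$, where $d\ge1$. We are given $H$-spaces $Y_1,\dots,Y_d$ satisfying the following condition.
\begin{itemize}
\item[$(*)$] Each $Y_j$ is minimal, $\tau_j$-continuous, and $\tau_i$-proximal for all $i\ne j$.
\end{itemize}
We write $Y=\prod_jY_j$ and $W_i=\prod_{j\ne i}Y_j$, and we identify $Y$ with $W_i\times Y_i$.

\subsection{Joint minimality is automatic}
The idea is easiest to see in the setting of \cite{AJ}. By proximality, $X\times\partial\Gamma_1$ has only one $\Gamma_1$-minimal subset. The group $\Gamma_2$ commutes with $\Gamma_1$, so it preserves this subset. Since $\Gamma_2$ acts minimally on $X$ and trivially on $\partial\Gamma_1$, the subset contains a copy of $X$, and it is therefore everything. The uniqueness of the minimal subset and its invariance under normalizing elements are classical devices; see \cite[Chapter~II]{Gl} and \cite[Section~2]{AL}.

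\begin{lemma}\label{lem:minimal}
Let $\sigma$ and $\tau$ be group topologies on $H$. Let $H$ act on a non-empty quasi-compact space $Z$ which is both $\sigma$-minimal and $\tau$-minimal. Let $T$ be a minimal $H$-space which is $\sigma$-continuous and $\tau$-proximal. Then $Z\times T$ is $\tau$-minimal.
\end{lemma}
\begin{proof}
We first show that any two non-empty $\tau$-invariant sets $F,F'\subset Z\times T$ intersect. By Lemma~\ref{lem:basic}(2) and the $\tau$-minimality of $Z$, both project onto $Z$. So there are points $(z,t)\in F$ and $(z,t')\in F'$ with the same first coordinate. Choose a net $h_\alpha\to e$ in $\tau$ such that $h_\alpha t$ and $h_\alpha t'$ converge to one point $t''$. After passing to a subnet, $h_\alpha z$ converges to some $z''$. Then $(z'',t'')\in F\cap F'$.

Since $F\cap F'$ is again $\tau$-invariant, the non-empty $\tau$-invariant sets have the finite intersection property. Their intersection $M$ is non-empty by quasi-compactness. The group $H$ permutes these sets, so $M$ is $H$-invariant. It is also closed, hence $\sigma$-invariant.

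Take $(z,t)\in M$. As $Z$ is $\sigma$-minimal and $T$ is $\sigma$-continuous, Lemma~\ref{lem:basic}(2) gives $Z\times\{t\}\subset M$. Then $Z\times Ht\subset M$, and the minimality of $T$ yields $M=Z\times T$. Each set $O_\tau(z,t)$ contains $M$, so we are done.
\end{proof}

\begin{proposition}\label{prop:minimal}
Assume $(*)$. Let $H$ act on a non-empty quasi-compact space $X$ which is $\tau_i$-minimal for every $i$. Then $X\times W_i$ is $\tau_i$-minimal for every $i$.
\end{proposition}
\begin{proof}
For $J\subset\{1,\dots,d\}$ put $X_J=X\times\prod_{j\in J}Y_j$. We show by induction on $|J|$ that $X_J$ is $\tau_i$-minimal for all $i\notin J$. The case $J=\emptyset$ is the hypothesis. Suppose that the claim holds for $J$, and let $i,j\notin J$ be distinct. Then $X_J$ is both $\tau_j$-minimal and $\tau_i$-minimal. Lemma~\ref{lem:minimal}, with $\sigma=\tau_j$, $\tau=\tau_i$ and $T=Y_j$, shows that $X_{J\cup\{j\}}$ is $\tau_i$-minimal.
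\end{proof}

\subsection{Intermediate Factor theorem}
We now contract all coordinates but one, as in Li's proof of \cite[Theorem~4.9]{AJ}; see also \cite[Lemma~2.2]{HL}. Working over the primitive ideal space allows $\cA$ to be noncommutative.

\begin{thm}\label{thm:abstract}
Assume $(*)$, and let $\cA$ be an $H$-$C^*$-algebra which is $\tau_i$-simple for every $i$. Then every $H$-invariant $C^*$-algebra $\cC$ with $\cA\subset\cC\subset C(Y,\cA)$ is equal to $C(Y_1'\times\dots\times Y_d',\cA)$, where $Y_i'$ is an $H$-factor of $Y_i$.
\end{thm}
\begin{proof}
Define a closed $H$-invariant equivalence relation on $Y_i$ by
\[y_i\sim_iy_i'\iff c(w,y_i)=c(w,y_i')\ \text{ for all }c\in\cC\text{ and }w\in W_i.\]
Put $Y_i'=Y_i/{\sim_i}$ and $Y'=\prod_iY_i'$. Changing one coordinate at a time shows that $\cC\subset C(Y',\cA)$.

Let $X=\Prim(\cA)$, which is $\tau_i$-minimal for every $i$ by Lemma~\ref{lem:prim}. The set
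\[R=\{(P,y,y')\in X\times Y\times Y:c(y)-c(y')\in P\text{ for all }c\in\cC\}\]
is $H$-invariant, and it is closed by \eqref{eq:closed}. By Lemma~\ref{lem:SW}, it suffices to prove that $(P,y,y')\in R$ implies $y_i\sim_iy_i'$ for every $i$.

Fix such a triple and an index $i$, and write $y=(w,y_i)$ and $y'=(w',y_i')$. Consider the closed set
\[F=\{(Q,v)\in X\times W_i:(Q,(v,y_i),(v,y_i'))\in R\}.\]
Along any net $h_\alpha\to e$ in $\tau_i$ we have $h_\alpha y_i\to y_i$ and $h_\alpha y_i'\to y_i'$. As $R$ is closed and invariant, $F$ is $\tau_i$-invariant.

By Lemma~\ref{lem:basic}(3), such a net can be chosen so that $h_\alpha w$ and $h_\alpha w'$ converge to one point $v$. Along a subnet, $h_\alpha P$ converges to some $Q$. Then $(Q,v)\in F$, so $F$ is non-empty. Proposition~\ref{prop:minimal} now gives $F=X\times W_i$. This says that $c(v,y_i)-c(v,y_i')$ lies in every primitive ideal, for all $c\in\cC$ and $v\in W_i$. Hence $y_i\sim_iy_i'$.
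\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H=G$ and $\tau_i=\tau_{N_i}$. The space $Y_j$ is $\tau_j$-continuous because $N_j$ acts trivially on it. For $i\ne j$ it is $\tau_i$-proximal because $\Gamma_j\subset N_i$. So $(*)$ holds. Irreducibility says that $\cA$ is $\tau_i$-simple for every $i$, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\begin{remark}\label{rem:Li}
One of the spaces need not be proximal. Keep the hypotheses of Theorem~\ref{thm:abstract} on $\cA$ and on $Y_1,\dots,Y_{d-1}$. Assume only that $Y_d$ is $\tau_d$-continuous and that $X\times Y_d$ is $\tau_i$-minimal for all $i<d$, where $X=\Prim(\cA)$. Then the conclusion still holds.

Indeed, the argument for $i=d$ does not use the proximality or minimality of $Y_d$. It gives $y_d\sim_dy_d'$, so we may assume that $y_d'=y_d$. For $i<d$ we then need to contract only the coordinates $j\ne i,d$. The $\tau_i$-minimality of $X\times W_i$ follows from Proposition~\ref{prop:minimal}, applied to $X\times Y_d$ and $Y_1,\dots,Y_{d-1}$.

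For $d=2$ this recovers \cite[Theorems~4.4 and~4.9]{AJ}, with the minimality of $\Gamma_1\curvearrowright X\times Y_1$ weakened to that of $\Gamma_1\curvearrowright X$ and $\Gamma_1\curvearrowright Y_1$.
\end{remark}

\section{On the Assumption of Irreducibility}\label{sec:sharp}
To obtain non-split algebras, we build a proximal space with two points which a certain function separates, although it separates none of their other translates. The construction is the classical one of blowing up an orbit.

\begin{lemma}\label{lem:blowup}
Let $\Lambda$ be a nontrivial countable group which has a free minimal proximal action. Then there are a minimal proximal $\Lambda$-space $Y$, points $y,y'\in Y$ and a function $f\in C(Y)$ such that
\begin{equation}\label{eq:pair}
f(y)\ne f(y'),\qquad f(sy)=f(sy')\quad\text{for all }s\in\Lambda\setminus\{e\}.
\end{equation}
If the given action is a boundary action, $Y$ can be taken to be a boundary.
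\end{lemma}
\begin{proof}
Pick a point of the given space and countably many continuous functions separating it from its other translates. Their translates generate a separable invariant algebra. This gives a metrizable factor $Y_0$ and a point $y_0\in Y_0$ with trivial stabilizer. A finite proximal space is a single point, so $Y_0$ is infinite. Being minimal, it has no isolated points. By Baire's theorem, the invariant set $\Omega=Y_0\setminus\Lambda y_0$ is dense.

Choose distinct points $z_n\in\Omega$ converging to $y_0$. By Tietze's theorem there is a continuous function $f_0:Y_0\setminus\{y_0\}\to[0,1]$ with $f_0(z_n)=0$ for even $n$ and $f_0(z_n)=1$ for odd $n$. Let $\Lambda$ act on $Y_0\times[0,1]^\Lambda$ by $g(z,(t_s)_s)=(gz,(t_{sg})_s)$. Let $Y$ be the closure of the invariant set
\[\tilde\Omega=\{(z,(f_0(sz))_{s\in\Lambda}):z\in\Omega\}.\]
By continuity, every $(z,t)\in Y$ satisfies
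\begin{equation}\label{eq:coordinates}
t_s=f_0(sz)\quad\text{whenever }sz\ne y_0.
\end{equation}
In particular, the projection $Y\to Y_0$ has one-point fibres over $\Omega$.

A non-empty closed invariant subset of $Y$ maps onto $Y_0$, so it contains $\tilde\Omega$. Hence $Y$ is minimal. Given two points of $Y$, contract their images in $Y_0$ to a point $z\in\Omega$. The two points then converge to the unique point over $z$, so $Y$ is proximal. If $Y_0$ is a boundary, the same argument applied to measures shows that $Y$ is strongly proximal.

Finally, put $f(z,t)=t_e$. Cluster points of the lifts of $z_{2n}$ and of $z_{2n+1}$ give points $y,y'$ over $y_0$ with $f(y)=0$ and $f(y')=1$. For $s\ne e$, equation \eqref{eq:coordinates} gives $f(sy)=f_0(sy_0)=f(sy')$.
\end{proof}

An ideal invariant under the whole group obstructs splitting \cite[Remark~3.3]{AJ}. With the space of Lemma~\ref{lem:blowup}, invariance under the kernel of the action is already enough.

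\begin{proposition}\label{prop:nonsplit}
Let $N$ be a normal subgroup of a group $G$, and let $Y$ be a $G/N$-space with $y,y'$ and $f$ satisfying \eqref{eq:pair} for $\Lambda=G/N$. If a $G$-$C^*$-algebra $\cA$ is not $N$-simple, then some $G$-invariant $C^*$-algebra between $\cA$ and $C(Y,\cA)$ does not split.
\end{proposition}
\begin{proof}
Let $J$ be an $N$-invariant closed ideal with $0\ne J\ne\cA$, and put
\[\cC=\{c\in C(Y,\cA):c(gy)-c(gy')\in gJ\text{ for all }g\in G\}.\]
Each condition says that two $*$-homomorphisms into $\cA/gJ$ agree on $c$. So $\cC$ is a $C^*$-algebra, and it is clearly $G$-invariant and contains $\cA$.

Let $0\ne a\in J$. Then $a\otimes f\in\cC$: the relevant difference is $0$ if $g\notin N$, and it lies in $J=gJ$ if $g\in N$. If $\cC$ were of the form $\cA\ot\cB$, slicing $a\otimes f$ by a state which does not vanish on $a$ would give $f\in\cB$. Then $1\otimes f\in\cC$, so $(f(y)-f(y'))1\in J$. This contradicts $J\ne\cA$.
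\end{proof}

We also need the following known fact (see \cite{FTV}).

\begin{lemma}\label{lem:FC}
The hyper-FC-centre of a group $\Gamma$ acts trivially on every minimal proximal $\Gamma$-space $Y$.
\end{lemma}
\begin{proof}
After dividing by the kernel of the action, we must show that every finite conjugacy class $S$ is trivial. Fix $y\in Y$, and choose a net $h_\alpha$ which contracts the finite set $\{y\}\cup Sy$ to a point $z$. For $g\in S$ we have
\[gz=\lim_\alpha gh_\alpha y=\lim_\alpha h_\alpha(h_\alpha^{-1}gh_\alpha)y=z.\]
Thus the set of points fixed by all of $S$ is non-empty, closed and invariant. It equals $Y$, so $S=\{e\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both cases $K_i$ acts trivially on all the spaces $Y_i$ under consideration. In case (1) this is Lemma~\ref{lem:FC}. In case (2) it is the fact that the amenable radical acts trivially on every boundary \cite[Proposition~7]{Fur}.

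Assume (b). If $K_i=\Gamma_i$, then $Y_i$ is a point and can be omitted. For the other indices put $\tau_i=\tau_{K_iN_i}$. Condition $(*)$ holds and $\cA$ is $\tau_i$-simple, so Theorem~\ref{thm:abstract} gives (a) together with the product form.

Conversely, suppose that $K_i\ne\Gamma_i$ and that $\cA$ is not $K_iN_i$-simple. Put $\Lambda=G/K_iN_i=\Gamma_i/K_i$. In case (1), $\Lambda$ is a countably infinite ICC group. Glasner, Tsankov, Weiss and Zucker proved that every such group has a free minimal proximal action \cite[Theorem~1.5]{GTWZ}. In case (2), $\Lambda$ is $C^*$-simple, so it acts freely on $\partial_F\Lambda$ by \cite{KK,BKKO}. Let $Y_i$ be the space given by Lemma~\ref{lem:blowup}, and let the other $Y_j$ be points. Proposition~\ref{prop:nonsplit} shows that (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:furstenberg}]
If $\cA$ is simple, apply Theorem~\ref{thm:abstract} with $d=1$ and $\tau_1$ the discrete topology. Suppose that $\cA$ is not simple. Since $G$ acts freely on $\partial_FG$, Lemma~\ref{lem:blowup} and Proposition~\ref{prop:nonsplit}, with $N=\{e\}$, give a $G$-boundary $Y$ and a non-split invariant algebra between $\cA$ and $C(Y,\cA)$. As $Y$ is a factor of $\partial_FG$, this algebra is contained in $C(\partial_FG,\cA)$.
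\end{proof}

\begin{example}
Let $G=F_2\times F_2$ act on the circle $X$, with every generator acting by an irrational rotation. This action is irreducible. All intermediate factors between $X\times\partial_FF_2\times\partial_FF_2$ and $X$ split, whereas some intermediate factor between $X\times\partial_FG$ and $X$ does not.
\end{example}

\section{Lattices in Product Groups}\label{sec:lattice}
To verify $(*)$ for a lattice, we need lattice elements which are small in one factor and contract the boundaries of the others. For north--south elements these are obtained in \cite[Proposition~2.1]{HL} by Poincar\'e recurrence. A general boundary need not have such elements. Instead we contract a measure which has first been averaged over the quotient by the lattice, adapting the classical proof that boundaries restrict to boundaries of lattices.

\begin{proposition}\label{prop:contract}
Let $L$ and $N$ be locally compact second countable groups, and let $\Gamma<G=L\times N$ be a lattice. Let $\tau$ be the topology on $\Gamma$ pulled back from $L$. Let $W$ be an $N$-boundary, on which $\Gamma$ acts through its projection to $N$. Then for all $\nu\in\Prob(W)$ and $w\in W$ there is a net $\gamma_\alpha\to e$ in $\tau$ such that $\gamma_\alpha\nu\to\delta_w$.
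\end{proposition}
\begin{proof}
Let $U\subset L$ be an identity neighbourhood and let $\mathcal{O}$ be a neighbourhood of $\delta_w$. We must find $\gamma\in\Gamma$ whose $L$-coordinate lies in $U$ and which satisfies $\gamma\nu\in\mathcal{O}$.

Choose an open identity neighbourhood $V\subset L$ with $V^{-1}V\subset U$. By continuity of the action on $\Prob(W)$, there are an open identity neighbourhood $K\subset N$, a number $\epsilon>0$ and a function $0\le f\in C(W)$ with $f(w)=0$ such that
\begin{equation}\label{eq:nbhd}
\eta\in\Prob(W),\quad\eta(f)<\epsilon,\quad k\in K\quad\Longrightarrow\quad k^{-1}\eta\in\mathcal{O}.
\end{equation}

Let $m$ be the invariant probability measure on $G/\Gamma$. Let $E_0\subset E$ be the images in $G/\Gamma$ of $V\times K$ and of $V\times N$. Both are open, so $m(E_0)>0$, and $E$ is $N$-invariant. The quotient map is a local homeomorphism and $G$ is second countable, so there is a Borel section $s=(s_L,s_N):E\to V\times N$. Put
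\[\tilde\nu=\frac1{m(E)}\int_Es_N(x)\nu\,dm(x)\in\Prob(W).\]
Since $W$ is an $N$-boundary, there is $n\in N$ with $(n\tilde\nu)(f)<\epsilon\,m(E_0)$. Hence
\[\int_E(ns_N(x)\nu)(f)\,dm(x)<\epsilon\,m(E_0).\]
The set $n^{-1}E_0$ lies in $E$ and has measure $m(E_0)$. It therefore contains a point $x$ with $(ns_N(x)\nu)(f)<\epsilon$.

As $nx\in E_0$, we have $(e,n)s(x)\Gamma=(v,k)\Gamma$ for some $(v,k)\in V\times K$. Thus
\[\gamma=\bigl(v^{-1}s_L(x),\,k^{-1}ns_N(x)\bigr)\]
belongs to $\Gamma$. Its $L$-coordinate lies in $V^{-1}V\subset U$, and $\gamma\nu\in\mathcal{O}$ by \eqref{eq:nbhd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $H=\Gamma$, and let $\tau_i$ be pulled back along $p_i$. Then $Y_i$ is $\tau_i$-continuous, and irreducibility of $\cA$ is exactly $\tau_i$-simplicity for every $i$.

Apply Proposition~\ref{prop:contract} with $L=G_i$, $N=\prod_{j\ne i}G_j$ and $W=W_i$. Taking for $\nu$ a point mass shows that $W_i$ is $\Gamma$-minimal. Taking for $\nu$ the average of two point masses shows that $W_i$ is $\tau_i$-proximal. Both properties pass to the factors $Y_j$ with $j\ne i$. Since $d\ge2$, condition $(*)$ holds, and Theorem~\ref{thm:abstract} gives the splitting.

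Finally, a closed equivalence relation on $Y_i$ which is invariant under a dense subgroup of $G_i$ is $G_i$-invariant. The last assertion of the theorem is the case $\cA=\mathbb{C}$.
\end{proof}

\begin{example}
Let $\rho:\Gamma\to K$ be a homomorphism to a compact group such that $(p_i,\rho)(\Gamma)$ is dense in $G_i\times K$ for every $i$. Then $C(K)$ is irreducible for the translation action. By strong approximation, this applies to $\Gamma=SL_n(\mathbb{Z}[\sqrt2])$ in $SL_n(\mathbb{R})\times SL_n(\mathbb{R})$, with $K$ its congruence completion. By Lemma~\ref{lem:prim}, the algebra $C(K)\ot\cA_0$ is then irreducible for every simple $\Gamma$-$C^*$-algebra $\cA_0$.
\end{example}

\section{Intermediate Subalgebras of Crossed Products}\label{sec:crossed}
The image of a subalgebra under $\E$ is not obviously an algebra, so we need a slicing lemma for bimodules. Its proof is the excision argument of Zacharias~\cite{Zac}, in the equivariant form of \cite[Section~3]{AJ}, carried out with small group elements.

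\begin{lemma}\label{lem:slice}
Let $\cB$ be a $\tau$-simple $H$-$C^*$-algebra and let $T$ be a $\tau$-continuous $H$-space. Let $\cN\subset\cB\ot C(T)$ be a closed $H$-invariant $\cB$-bimodule. If $x\in\cN$ and $\varphi$ is a pure state of $\cB$, then $b=(\varphi\otimes\mathrm{id})(x)$ satisfies $1\otimes b\in\cN$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. By \cite[Proposition~2.2]{AAP}, there is a net of positive norm-one elements $v_\alpha\in\cB$ with $\|v_\alpha av_\alpha-\varphi(a)v_\alpha^2\|\to0$ for all $a\in\cB$. Approximating $x$ by a finite sum of elementary tensors, we find a positive norm-one $v\in\cB$ with
\[\|vxv-v^2\otimes b\|<\epsilon.\]
Put $r=(v-\frac12)_+$, so that $0\ne r^2\le4rv^2r$.

Choose a $\tau$-neighbourhood $U$ of $e$ such that $\|hb-b\|<\epsilon$ for all $h\in U$. The positive elements $h(rv^2r)$ with $h\in U$ generate $\cB$ as an ideal. So we can write $1=\sum_ks_kt_ks_k'$, where $s_k,s_k'\in\cB$ and each $t_k$ is one of these positive elements. Then $\sum_k(s_kt_ks_k^*+s_k'^*t_ks_k')\ge2$. Conjugating this sum by its inverse square root, we obtain finitely many $h_k\in U$ and $a_k\in\cB$ such that the positive elements
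\[q_k=a_k^*\,h_k(rv^2r)\,a_k\]
sum to $1$.

The map $\Phi(z)=\sum_ka_k^*\,h_k(rzr)\,a_k$ on $\cB\ot C(T)$ is completely positive and preserves $\cN$. Its norm is $\|\Phi(1)\|\le4$. Moreover $\Phi(v^2\otimes b)=\sum_kq_k\otimes h_kb$, which is within $\epsilon$ of $1\otimes b$. Hence the element $\Phi(vxv)$ of $\cN$ is within $5\epsilon$ of $1\otimes b$.
\end{proof}

We combine this with the contraction of functionals used in \cite[Proposition~4.1]{AJ}. Contracting to a point with trivial stabilizer kills the nontrivial Fourier coefficients, as in Haagerup's approach to Powers averaging~\cite{Haa}. The idea of doing so with elements which almost fix the coefficients appears in \cite{AGG} and \cite{HL}. We write $\lambda_s$ for the canonical unitaries. The group $\Gamma$ acts on the crossed product by conjugation with them.

\begin{proof}[Proof of Theorem~\ref{thm:crossed}]
Keep the topologies $\tau_i$ from the proof of Theorem~\ref{thm:lattice}, where $(*)$ was verified. Fix $i$, put $W=W_i$, and let
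\[\cN=\overline{\operatorname{span}}\,\{u\,\E(x):u\in C(W),\ x\in\cD\}\subset C(W,\cA)\ot C(Y_i).\]

\smallskip
\noindent\emph{Step 1: $\cN$ contains the slices of $\E(\cD)$.}
The expectation $\E$ is an equivariant $\cA$-bimodule map, and $C(W)$ is central in $C(Y,\cA)$. So $\cN$ is a $\Gamma$-invariant $C(W,\cA)$-bimodule. By Proposition~\ref{prop:minimal} and Lemma~\ref{lem:prim}, the algebra $C(W,\cA)$ is $\tau_i$-simple. Lemma~\ref{lem:slice} therefore shows that $\cN$ contains all the functions
\begin{equation}\label{eq:slices}
y_i\longmapsto\varphi\bigl(\E(x)(v,y_i)\bigr),
\end{equation}
where $x\in\cD$, $v\in W$, and $\varphi$ is a pure state of $\cA$.

\smallskip
\noindent\emph{Step 2: $\cN\cap C(Y_i)\subset\cD$.}
Let $b\in\cN\cap C(Y_i)$, and let $\omega$ be a bounded functional on the crossed product which vanishes on $\cD$. By the Hahn--Banach theorem, it suffices to show that $\omega(b)=0$.

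Write $\omega$ as a linear combination of states $\omega_1,\dots,\omega_4$, and let $\nu\in\Prob(W)$ be the average of their restrictions to $C(W)$. The group $\Gamma$ is countable and acts topologically freely on $W$, so some $w\in W$ has trivial stabilizer. Proposition~\ref{prop:contract} gives a net $\gamma_\alpha\to e$ in $\tau_i$ with $\gamma_\alpha\nu\to\delta_w$. After passing to a subnet, $\gamma_\alpha\omega_k\to\omega_k'$ in the weak$^*$ topology for each $k$. Hence $\gamma_\alpha\omega$ converges to a functional $\omega'$, and $\omega'$ vanishes on $\cD$ because $\cD$ is invariant.

Since $\delta_w$ is an extreme point of $\Prob(W)$, each $\omega_k'$ restricts to $\delta_w$ on $C(W)$. So $C(W)$ lies in the multiplicative domain of each $\omega_k'$. Consequently, for $u\in C(W)$ and every $z$ in the crossed product,
\[\omega'(uz)=\omega'(zu)=u(w)\,\omega'(z).\]
Given $s\ne e$, choose $u\in C(W)$ with $u(w)=1$ and $u(sw)=0$. For $c\in C(Y,\cA)$ we get
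\[\omega'(c\lambda_s)=\omega'(uc\lambda_s)=\omega'\bigl(c\lambda_s\,(s^{-1}u)\bigr)=u(sw)\,\omega'(c\lambda_s)=0.\]
Thus $\omega'=\omega'\circ\E$. It follows that $\omega'(u\,\E(x))=u(w)\,\omega'(x)=0$ for all $u\in C(W)$ and $x\in\cD$, so $\omega'$ vanishes on $\cN$. Finally, $\|\gamma_\alpha^{-1}b-b\|\to0$ because $Y_i$ is $\tau_i$-continuous. Therefore
\[\omega(b)=\lim_\alpha\omega(\gamma_\alpha^{-1}b)=\omega'(b)=0.\]

\smallskip
\noindent\emph{Step 3: conclusion.}
Declare $y_i\sim_iy_i'$ if $\E(x)(v,y_i)=\E(x)(v,y_i')$ for all $x\in\cD$ and $v\in W_i$. This is a closed $\Gamma$-invariant equivalence relation. Put $Y_i'=Y_i/{\sim_i}$ and $Y'=\prod_iY_i'$. The functions \eqref{eq:slices} descend to $Y_i'$ and separate its points, and they lie in $\cD$ by Steps 1 and 2. Hence $C(Y_i')\subset\cD$ for every $i$, and so $C(Y',\cA)\subset\cD$. On the other hand, $\E(\cD)\subset C(Y',\cA)$ by the definition of the relations. Thus
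\[C(Y',\cA)\subset\cD\cap C(Y,\cA)\subset\E(\cD)\subset C(Y',\cA),\]
which is the first assertion.

Suppose now that $\cD$ contains $\cA\rtimes_r\Gamma$. Then $\cD$ contains $C(Y',\cA)\rtimes_r\Gamma$, and every Fourier coefficient $\E(x\lambda_s^*)$ of an element $x\in\cD$ lies in $C(Y',\cA)$. Suzuki proved that, when $\Gamma$ has AP, an element of a reduced crossed product whose Fourier coefficients all lie in an invariant $C^*$-subalgebra belongs to the crossed product of that subalgebra \cite[Proposition~3.4]{Suz}. This gives the second assertion.
\end{proof}

We close with the case of Lie groups, where the factors may now have any real rank.

\begin{cor}\label{cor:lie}
Let $G=G_1\times\dots\times G_d$, with $d\ge2$, be a product of connected non-compact simple Lie groups with trivial centre, and let $P<G$ be a minimal parabolic subgroup. Let $\Gamma<G$ be a lattice whose projection to every proper subproduct is dense. For every $C^*$-algebra $\cD$ with
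\[C_r^*(\Gamma)\subset\cD\subset C(G/P)\rtimes_r\Gamma\]
there is a parabolic subgroup $Q\supset P$ such that $\E(\cD)=\cD\cap C(G/P)=C(G/Q)$.
\end{cor}
\begin{proof}
Write $P=\prod_iP_i$. Each $G_i/P_i$ is a $G_i$-boundary \cite{Gl}, and its $G_i$-factors are the spaces $G_i/Q_i$ with $Q_i\supset P_i$ parabolic.

The kernel of $p_i$ is a discrete subgroup of the connected group $\prod_{j\ne i}G_j$, and it is normalized by a dense subgroup. It is therefore central, hence trivial. A nontrivial element of $G_i$ acts as a nontrivial real analytic map of the connected manifold $G_i/P_i$, so its fixed point set has empty interior. Thus $\Gamma$ acts topologically freely on each $G_i/P_i$, and hence on each non-empty subproduct. Now apply Theorem~\ref{thm:crossed} with $\cA=\mathbb{C}$. The resulting $\Gamma$-factors of the $G_i/P_i$ are $G_i$-factors, because $p_i(\Gamma)$ is dense.
\end{proof}

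\end{document}
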